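\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\kM}{\mathfrak M}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Compact hyperbolic moduli spaces]{Compact hyperbolic coarse moduli spaces\\ of varieties with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-rigid projective manifolds with trivial canonical bundle and without holomorphic $1$-forms or $2$-forms which never degenerate. The coarse moduli space of all their deformations is a smooth compact quotient of a polydisk, of any prescribed dimension. It is therefore Kobayashi hyperbolic as an ordinary complex space. The same spaces are moduli spaces of simply connected varieties with terminal singularities and trivial canonical bundle. We also determine, up to commensurability, the compact moduli spaces of flat K\"ahler manifolds with $h^{1,0}=h^{2,0}=0$.
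\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}
Deng \cite[Theorem 3]{Den} proved that the coarse moduli spaces of polarized Calabi--Yau manifolds are Kobayashi hyperbolic as $V$-spaces, that is, with respect to locally liftable disks. The $j$-line shows the two usual limitations of such a statement. The underlying complex space need not be hyperbolic, and it is not compact because the manifolds degenerate. We study whether both limitations can disappear at once.

For compactness to be a property of the manifold, and not of a polarization which selects some of its deformations, we require $h^{2,0}=0$. Two compact complex manifolds are \emph{deformation equivalent} if they are joined by a chain of smooth proper families over the disk $\bD$. We write $\kM(X)$ for the set of isomorphism classes of all manifolds deformation equivalent to $X$. In the cases considered here it is a coarse moduli space in a natural way, see \S\ref{sec:pre}. The upper half plane is denoted by $\bH$.

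\begin{main}\label{A}
For every $d\geq1$ there is a projective manifold $X$ with $K_X\simeq\cO_X$ and $h^{1,0}(X)=h^{2,0}(X)=0$ which has the following properties.
\begin{enumerate}
\item Every manifold deformation equivalent to $X$ is projective.
\item $\kM(X)=\bH^d/\Pi$ for a torsion free irreducible cocompact lattice $\Pi\subset\Aut(\bH^d)$. In particular, $\kM(X)$ is a Kobayashi hyperbolic projective manifold of dimension $d$.
\item Every smooth projective family over $\bD^*$ with fibers in $\kM(X)$ extends, after a finite base change, to a smooth proper family over $\bD$.
\end{enumerate}
For $d=1$ the genus of $\kM(X)$ can be arbitrarily large.
\end{main}

These manifolds are \'etale quotients of abelian varieties. If the singularities of minimal models are allowed, the examples can be made simply connected.

\begin{main}\label{B}
For each manifold $X$ constructed for Theorem \ref{A}, there is a locally trivial family $\{Z_J\}_{J\in\bH^d}$ of simply connected projective varieties with terminal quotient singularities, trivial canonical bundle and $H^1(\cO_{Z_J})=H^2(\cO_{Z_J})=0$, such that
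\begin{enumerate}
\item the family is a semiuniversal flat deformation of each of its fibers;
\item $Z_J\simeq Z_{J'}$ if and only if $J$ and $J'$ have the same image in $\kM(X)$.
\end{enumerate}
\end{main}

The lattices which occur can be classified. Let $B$ be a quaternion algebra over a totally real field $F$ of degree $d$. Assume that $B$ is \emph{totally indefinite}, namely $B\otimes_\Q\R\simeq M_2(\R)^d$. The norm one units of an order of $B$ act on $\bH^d$, and the quotient $S_B$ is well defined up to commensurability. It is compact exactly when $B$ is a division algebra \cite[Chapter IV]{Vig}. We say that $B$ is \emph{of Schur type} if it is Brauer equivalent to a simple factor, with center $F$, of the rational group algebra of a finite group. This forces $F$ to be abelian over $\Q$.

\begin{main}\label{C}
Let $X$ be a compact flat K\"ahler manifold with $h^{1,0}=h^{2,0}=0$. If $\kM(X)$ is compact, it is commensurable with a product $S_{B_1}\times\dots\times S_{B_s}$, where the $B_i$ are totally indefinite quaternion division algebras of Schur type. Conversely, every such product is obtained from some $X$ with $K_X\simeq\cO_X$. In particular, every compact Shimura curve over $\Q$ occurs up to commensurability.
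\end{main}

These results fall short of the case of greatest interest. A Calabi--Yau manifold in the sense of \cite{Den} is both smooth and simply connected, and each of our two series of examples has only one of these properties. We do not know whether a non-rigid smooth simply connected Calabi--Yau manifold can have a compact moduli space.

\subsection{Related results}
Compact families of abelian varieties with quaternionic multiplication are classical. They are not full moduli spaces, since a general deformation loses the extra endomorphisms. Ooguri and Vafa \cite{OV} predicted that the moduli spaces arising in string theory have points at infinite distance. Rohde \cite{Roh} found Calabi--Yau threefolds without maximally unipotent degenerations, but his examples still degenerate. Fang and Lu \cite{FL} obtained obstructions to compact curves in the moduli of Calabi--Yau threefolds. We know of no earlier non-rigid manifold with trivial canonical bundle and $h^{2,0}=0$ which has no degeneration at all.

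The Teichm\"uller spaces of flat K\"ahler manifolds were described by Catanese and Corvaja \cite{CC}. The representation theoretic criterion for rigidity goes back to Ekedahl, see \cite{CD}. We recall what we need of both in \S\ref{sec:pre}. Flat manifolds with prescribed holonomy, and with $b_1=0$, were constructed by Auslander--Kuranishi \cite{AK} and Hiller--Sah \cite{HS}. Our Proposition \ref{rigid} follows the familiar plan of removing torsion one subgroup of prime order at a time.

The proof of Theorem \ref{A} has two ingredients. An orthogonal representation with Schur index two yields an abelian variety whose quaternionic multiplication is forced by a finite group. A rigid flat manifold then makes the action of this group free without adding deformations. It also records a level structure, which removes the orbifold points of the moduli space.

\subsection*{Conventions}
We work over $\C$. A \emph{crystallographic group} is a discrete cocompact group of affine transformations of a real vector space, with finite linear part. An irreducible complex representation of a finite group is \emph{orthogonal} if it is defined over $\R$. Quotients of $\bH^d$ are \emph{commensurable} if the corresponding lattices have conjugate subgroups of finite index.

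\section{Preliminary}\label{sec:pre}

\subsection{Moduli of flat K\"ahler manifolds}
Let $\Gamma$ be a torsion free crystallographic group acting on $V$. Denote its translation lattice by $\Lambda$, its linear part by $G$, and its normalizer in the affine group by $N$. We assume that $V^G=0$.

The complex structures $J$ on $V$ commuting with $G$ form a complex manifold $\mathcal J$. Indeed, $J\mapsto V^{0,1}_J$ identifies $\mathcal J$ with an open subset of the fixed locus of $G$ in a Grassmannian. The quotients $X_J=(V,J)/\Gamma$ form a smooth proper \emph{tautological family} over $\mathcal J$. Every compact flat K\"ahler manifold with $h^{1,0}=0$ is of the form $X_J$. Taking invariants on the torus $(V,J)/\Lambda$ gives
\begin{equation}\label{coh}
H^0(X_J,\Omega^p)=\big(\textstyle\bigwedge^p(V^{1,0})^*\big)^G,\qquad
H^1(X_J,T_{X_J})=\operatorname{Hom}_G(V^{0,1},V^{1,0}).
\end{equation}
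The second space is $T_J\mathcal J$, and the Kodaira--Spencer map of the tautological family is bijective.

\begin{lemma}\label{period}
\begin{enumerate}
\item The isomorphisms $X_J\to X_{J'}$ are induced by the elements of $N$ whose linear part conjugates $J$ to $J'$.
\item Let $\mathcal X\to S$ be a smooth proper family over a polydisk, with one fiber identified with some $X_J$. There are a unique holomorphic map $S\to\mathcal J$ and a unique isomorphism of $\mathcal X$ with the pull-back of the tautological family which respect the identification $\pi_1(\mathcal X)=\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bieberbach's theorem, $\Lambda$ is a characteristic subgroup of $\Gamma$. Hence an isomorphism lifts to the covering tori, where it is affine. This proves (1).

For (2), take the finite \'etale cover of $\mathcal X$ defined by $\Lambda$. Every manifold deformation equivalent to a complex torus is a complex torus \cite{Cat}, so all fibers of this cover are tori. Their periods define a holomorphic map $s\mapsto J_s$ into $\mathcal J$.

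Locally on $S$, a section identifies the universal cover of $\mathcal X$ with the holomorphic vector bundle whose fibers are $(V,J_s)$. The group $\Gamma$ acts on this bundle in two ways, by deck transformations and tautologically. The two affine actions have the same linear part and agree on $\Lambda$. Their difference is thus a cocycle of $G$ with values in the holomorphic sections. By averaging, they are conjugate under a holomorphic translation. This translation is unique because $V^G=0$, so the local isomorphisms glue.
\end{proof}

Let $\cT$ be the connected component of $\mathcal J$ containing $J$, and let $N_\cT\subset N$ be its stabilizer. By the lemma,
\begin{equation}\label{moduli}
\kM(X_J)=\cT/N_\cT .
\end{equation}

\subsection{Quaternion algebras}

\begin{lemma}\label{types}
One has $h^{2,0}(X_J)=0$ if and only if
\begin{enumerate}
\item[(a)] every self-dual irreducible constituent of $V^{1,0}$ is orthogonal and has multiplicity one, and
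\item[(b)] no other constituent occurs in $V^{1,0}$ together with its dual.
\end{enumerate}
Assume these conditions. Let $W_1,\dots,W_s$ be the isotypic components of $\Lambda_\Q$ whose complex constituents are self-dual. Then the $B_i=\End_G(W_i)$ are totally indefinite quaternion algebras of Schur type. Moreover $\cT\simeq\bH^d$ for some $d$, the group $N_\cT$ acts on $\cT$ through a discrete group $\Pi$, and $\cT/\Pi$ is commensurable with $\prod_i S_{B_i}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{coh} and Schur's lemma.

Since $V_\C=V^{1,0}\oplus\overline{V^{1,0}}$, each complex constituent of $W_i$ has multiplicity two. Hence $B_i$ is central simple of dimension four over the character field, which is totally real. The constituents are orthogonal, so $B_i\otimes\R$ is a product of copies of $M_2(\R)$. The opposite algebra of $B_i$, which is isomorphic to $B_i$, is Brauer equivalent to the factor of $\Q G$ acting on $W_i$.

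Put $\mathbf B=\prod_i B_i$, so that $\mathbf B_\R\simeq M_2(\R)^d$. The character of $V^{1,0}$ is constant on $\cT$. By (b), the complex structure on the remaining isotypic components is therefore constant. On $\bigoplus_i W_{i,\R}$, the invariant complex structures are the elements of square $-1$ in $\mathbf B_\R$. Thus $\cT\simeq\bH^d$.

The action of $N_\cT$ on $\cT$ factors through its action on $\mathbf B$ by conjugation, and we let $\Pi\subset\Aut_\Q(\mathbf B)$ be the image. It preserves the lattice $\mathbf B\cap\End(\Lambda)$. Hence it is discrete in $\Aut_\R(\mathbf B_\R)=\mathrm{PGL}_2(\R)^d\rtimes\mathfrak S_d$, and acts properly discontinuously on $\cT$.

Choose the origin so that all translation parts of $\Gamma$ lie in $|G|^{-1}\Lambda$. Let $u\in\mathbf B$ have reduced norm one, and extend it by the identity on the remaining components. If $u$ preserves $\Lambda$ and is congruent to $1$ modulo $|G|$, then $u\in N_\cT$. These elements form an arithmetic subgroup of the norm one group of $\mathbf B$. Its image is a lattice contained in the discrete group $\Pi$, and so has finite index in $\Pi$.
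\end{proof}

In this situation \eqref{moduli} makes $\kM(X_J)$ a normal complex space. By Lemma \ref{period}, families over complex manifolds have holomorphic classifying maps to it. It is universal for this property, because $\cT$ carries the tautological family.

The next lemma describes the factor which will move in our examples.

\begin{lemma}\label{moving}
Let $B$ be a totally indefinite quaternion division algebra of Schur type over $F$. There is a finite group $H$ with a faithful rational representation $W$ such that $\End_H(W)\simeq B$ and
\[
W_\R\simeq\bigoplus_{\sigma:F\to\R}\rho_\sigma^{\oplus2}.
\]
Here the $\rho_\sigma$ are pairwise non-isomorphic absolutely irreducible real representations. Each has even dimension and trivial determinant.
\end{lemma}

\begin{proof}
Let $M_k(B)$ be a simple factor of $\Q H$, let $W$ be its simple module, and replace $H$ by its image in $\mathrm{GL}(W)$. Then $W\otimes_{F,\sigma}\R$ is a module of dimension $4k$ over the factor $M_{2k}(\R)$ of $\R H$. This gives the decomposition, with $\dim\rho_\sigma=2k$.

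For $h\in H$, the subspace $\ker(h+1)\subset W$ is a vector space over the division algebra $B$. Its dimension over $F$ is thus divisible by $4$. Hence $-1$ has even multiplicity as an eigenvalue of the orthogonal transformation $\rho_\sigma(h)$, and $\det\rho_\sigma(h)=1$.
\end{proof}

For example, take the tensor product of the faithful two-dimensional representations of the dicyclic groups of orders $8$ and $12$. Their algebras ramify at $\{2,\infty\}$ and $\{3,\infty\}$, so the tensor product gives the indefinite algebra of discriminant $6$.

\begin{lemma}\label{algebras}
Every quaternion algebra over $\Q$ is of Schur type. For each $d\geq1$ there is a totally indefinite quaternion division algebra of Schur type over a field of degree $d$.
\end{lemma}

\begin{proof}
The first statement is the theorem of Benard and Fields \cite{Ben,Fie}.

For the second, choose a prime $r\equiv1\pmod{2d}$. Let $A\subset(\Z/r)^*$ be the subgroup of index $d$. It contains $-1$, so $F=\Q(\zeta_r)^A$ is totally real of degree $d$. A non-trivial character of $\Z/r$ induces an irreducible character $\eta$ of $\Z/r\rtimes A$ with character field $F$. Since $\eta$ occurs once in the permutation representation on $\Z/r$, it is realizable over $F$.

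Let $B_0$ be the quaternion algebra over $\Q$ ramified at exactly two finite primes, one of which is congruent to $1$ modulo $r$. That prime splits completely in $F$. Hence $B_0\otimes_\Q F$ is a totally indefinite division algebra. If $\psi_0$ is a character belonging to $B_0$, then the character $\psi_0\boxtimes\eta$ of the product group belongs to $B_0\otimes_\Q F$.
\end{proof}

\section{Rigid flat manifolds with a prescribed cover}

The aim of this section is the following statement. Its last part will provide the level structure.

\begin{proposition}\label{rigid}
Let $K$ be a finite group of composite order. There are a torsion free crystallographic group $\Gamma_1$ on a space $V_1$, an invariant complex structure on $V_1$, and a surjection $\Gamma_1\to K$ with kernel $\Theta$, with the following properties.
\begin{enumerate}
\item As representations of $\Gamma_1$, the space $V_1^{1,0}$ and its dual have no common constituent.
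\item $V_1^{1,0}$ has even dimension, trivial determinant, and no constituent of dimension one.
\item If an affine transformation normalizes $\Gamma_1$ and $\Theta$, then the induced automorphism of $K$ sends every subgroup of prime order to a conjugate of itself.
\end{enumerate}
\end{proposition}

\subsection{One prime at a time}
Fix a prime $p$. Put $m=p$ if $p$ is odd, and $m=4$ if $p=2$.

\begin{lemma}\label{block}
There is a crystallographic group $E$ with a surjection $\varepsilon:E\to(\Z/m)^2$ such that
\begin{enumerate}
\item[(a)] the preimage of the subgroup $\langle(m/p,0)\rangle$ consists of translations;
\item[(b)] if the second coordinate of $\varepsilon(\gamma)$ is $1$, the linear part of $\gamma$ has no real eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $p$, let $E$ consist of the maps $x\mapsto\zeta_p^jx+a$ of $\Z[\zeta_p]\otimes\R$ with $a\in\Z[\zeta_p]$. Send such a map to $(a\bmod(1-\zeta_p),\,j)$.

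For $p=2$, let $E$ be generated by the transformations
\[
a(x,y)=(x+1,1-y),\qquad b(x,y)=(ix,iy)
\]
of $\C^2=\R^4$. The elements $a^2$ and $aba^{-1}b^{-1}$ are the translations by $t=(2,0)$ and $u=(1-i,1-i)$. Consider the lattices
\[
L=\Z[i]t\oplus\Z[i]u,\qquad L'=\Z[i](1-i)t\oplus\Z[i]u .
\]
The linear part of $a$ fixes $t$ and sends $u$ to $(1-i)t-u$. Hence both lattices are normal subgroups of $E$. The group $E/L$ is generated by two commuting elements of orders $2$ and $4$, and it surjects onto the linear part of $E$, which has order $8$. So $E/L'$ has order $16$. The images of $a$ and $b$ in $E/L'$ commute and have order dividing $4$. We thus obtain $\varepsilon:E/L'\simeq(\Z/4)^2$ with $a\mapsto(1,0)$ and $b\mapsto(0,1)$. The preimage in (a) is $L$, and the eigenvalues in (b) are $\pm i$.
\end{proof}

Let $Q=(\Z/m)^3$. Let $\phi:Q\to\Z/p$ be the reduction of the first coordinate, and put $Q_0=\ker\phi$.

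\begin{lemma}\label{delta}
For every $e\geq1$ there is a torsion free crystallographic group $\Delta_{p,e}$ on a space $U_{p,e}$, with a surjection onto $Q$ whose kernel consists of translations. Moreover $U_{p,e}\simeq U_{p,1}^{\oplus e}$ as representations of $Q$, and no character of $Q_0$ occurring in $U_{p,e}\otimes\C$ is real.
\end{lemma}

\begin{proof}
Let $P\subset Q$ be a subgroup of order $p$. Choose a basis $v_1,v_2,v_3$ of $Q$ with $P=\langle(m/p)v_1\rangle$. One of the dual forms $v_2^*,v_3^*$, say $v_2^*$, is not proportional to $\phi$ modulo $p$. Then $v_2^*(Q_0)=\Z/m$. Set $\pi_P=(v_1^*,v_2^*)$, and define
\[
\Delta_{p,e}=\big\{(q,(\gamma_{P,j}))\ \big|\ q\in Q,\ \gamma_{P,j}\in E,\ \varepsilon(\gamma_{P,j})=\pi_P(q)\big\}.
\]
Here $P$ runs over all subgroups of order $p$, and $1\leq j\leq e$. Since $\pi_P$ is injective on $P$, one has $\bigcap_P\ker\pi_P=0$. Hence $\Delta_{p,e}$ is a subgroup of finite index in a product of copies of $E$, and is crystallographic. The kernel of its projection onto $Q$ consists of translations by (a).

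An element of prime order in $\Delta_{p,e}$ would map to a generator of some $P$. Its component $\gamma_{P,1}$ would then be a non-zero translation by (a), which is impossible. The assertion on characters follows from (b), because $v_2^*$ takes the value $1$ on $Q_0$.
\end{proof}

Choose one character in each conjugate pair of non-real characters of $Q_0$. Let $U_{p,e}^{1,0}$ be the sum of the corresponding weight spaces. As $Q$ is abelian, this is an invariant complex structure. If $2m$ divides $e$, then $U_{p,e}^{1,0}$ has even dimension and trivial determinant.

\subsection{Induction to an arbitrary finite group}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $C_1,\dots,C_s$ represent the conjugacy classes of subgroups of prime order of $K$, and let $p_i=|C_i|$. Choose positive multiples $e_i$ of $8p_i$ such that
\begin{equation}\label{growth}
e_{i+1}>e_i\dim U_{p_i,1}.
\end{equation}
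Write $\Delta_i=\Delta_{p_i,e_i}$ and $U_i=U_{p_i,e_i}$. Let $\phi_i:\Delta_i\to C_i$ be the surjection given by $\phi$ and an isomorphism $\Z/p_i\simeq C_i$.

Choose representatives $r_x$ of the cosets $x\in K/C_i$, with $r_{C_i}=1$. Define the cocycle $c_i(k,x)\in C_i$ by $kr_x=r_{kx}c_i(k,x)$. Let $\Gamma_1$ be the set of tuples $\gamma=(k,(\delta_{i,x}))$ with
\[
k\in K,\qquad\delta_{i,x}\in\Delta_i,\qquad\phi_i(\delta_{i,x})=c_i(k,x).
\]
It is a group for the wreath product law, and it acts on
\[
V_1=\bigoplus_i\ \bigoplus_{x\in K/C_i}U_i\qquad\text{by}\qquad(\gamma v)_{i,kx}=\delta_{i,x}v_{i,x}.
\]
The kernel of $\Gamma_1\to K$ is $\Theta=\prod_{i,x}\ker\phi_i$, a torsion free crystallographic group on $V_1$.

Suppose that $\gamma\in\Gamma_1$ has prime order. Its image $k$ also has prime order, and after conjugation we may assume that $k\in C_i$. Then $k$ fixes the coset $x=C_i$, so $\delta_{i,x}$ has finite order. But $\phi_i(\delta_{i,x})=k\neq1$, and $\Delta_i$ is torsion free. Hence $\Gamma_1$ is torsion free. The kernel of its action meets $\Theta$ trivially, so it is finite and therefore trivial. Thus $\Gamma_1$ is crystallographic.

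Give $V_1$ the direct sum complex structure. The linear action of $\Theta$ is abelian. Its weights on $V_1\otimes\C$ are indexed by triples $(i,x,\chi)$, where $\chi$ is a weight of the factor $\ker\phi_i$ in position $x$. Different triples give different characters, since $\chi$ is non-trivial. The dual of $(i,x,\chi)$ is $(i,x,\bar\chi)$, and only one of the two occurs in $V_1^{1,0}$. This proves (1).

The linear part of $\Delta_i$ is abelian, so $k\in K$ sends the weight $(i,x,\chi)$ to $(i,kx,\chi)$. Each orbit has $|K/C_i|>1$ elements, which excludes constituents of dimension one. The blocks $U_i^{1,0}$ have trivial determinant and even dimension, so permuting them has determinant one. This proves (2).

Finally, let an affine transformation normalize $\Gamma_1$ and $\Theta$, and let $\alpha$ be the induced automorphism of $K$. Its linear part permutes the weight spaces $\alpha$-equivariantly. The multiplicity of $(i,x,\chi)$ lies between $e_i$ and $e_i\dim U_{p_i,1}$. By \eqref{growth}, the index $i$ is therefore preserved. The stabilizers in $K$ of the weights with index $i$ are exactly the conjugates of $C_i$. Hence $\alpha$ permutes these conjugates, which proves (3).
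\end{proof}

\section{Kobayashi hyperbolicity of the coarse moduli space}\label{sec:main}

Let $B$ be a totally indefinite quaternion division algebra of Schur type over a field of degree $d$. Take $H$ and $W$ as in Lemma \ref{moving}. Fix an $H$-invariant lattice $\Lambda_0\subset W$, and let $R=\End_H(\Lambda_0)$, an order of $B$. Choose an odd prime
\[
\ell>|H|\cdot\operatorname{rank}\Lambda_0 .
\]
The crystallographic group $\Gamma_0=\Lambda_0\rtimes H$ on $W_\R$ surjects onto
\[
K=(\Lambda_0/\ell\Lambda_0)\rtimes H .
\]
Apply Proposition \ref{rigid} to $K$, and form the fiber product
\[
\Gamma=\Gamma_0\times_K\Gamma_1,\qquad\text{acting on }V=W_\R\oplus V_1 .
\]
It has finite index in $\Gamma_0\times\Gamma_1$, so it is crystallographic. It is torsion free, being an extension of $\Gamma_1$ by $\ell\Lambda_0$.

Let $J$ be the sum of an element of square $-1$ in $B\otimes\R$ and the given complex structure on $V_1$. Put $X=X_J$. Then
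\begin{equation}\label{decomp}
V^{1,0}\simeq\bigoplus_\sigma\rho_{\sigma,\C}\ \oplus\ V_1^{1,0}.
\end{equation}
By Lemma \ref{moving} and Proposition \ref{rigid}, this representation has even dimension, trivial determinant, and no constituent of dimension one. It also satisfies conditions (a) and (b) of Lemma \ref{types}, and $W$ is the only isotypic component with self-dual constituents. Consequently
\[
K_X\simeq\cO_X,\qquad h^{1,0}(X)=h^{2,0}(X)=0,\qquad\kM(X)=\bH^d/\Pi,
\]
and $\kM(X)$ is commensurable with $S_B$. In particular, $\Pi$ is an irreducible cocompact lattice.

\begin{proposition}\label{level}
The group $\Pi$ preserves $R$ and acts trivially on $R/\ell R$. In particular it is torsion free.
\end{proposition}

\begin{proof}
Let $n\in N$. Its linear part normalizes $G$. It therefore preserves $W_\R$ and $V_1$, which are the parts of $V$ with self-dual and non-self-dual constituents. Hence $n=(n_0,n_1)$, where $n_j$ normalizes $\Gamma_j$. It also normalizes the kernels $\ell\Lambda_0\times1$ and $1\times\Theta$ of the two projections of $\Gamma$. So $n_0$ and $n_1$ induce the same automorphism $\alpha$ of
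\[
K=\Gamma/(\ell\Lambda_0\times\Theta).
\]
On the subgroup $\Lambda_0/\ell\Lambda_0$, the map $\alpha$ is induced by the linear part $\nu\in\mathrm{GL}(\Lambda_0)$ of $n_0$.

A line in $\Lambda_0/\ell\Lambda_0$ is a subgroup of prime order of $K$, and its conjugates are its translates under $H$. By Proposition \ref{rigid}(3), every non-zero vector is thus an eigenvector of $h^{-1}\nu$ for some $h\in H$. So $\Lambda_0/\ell\Lambda_0$ is a union of at most $|H|\cdot\operatorname{rank}\Lambda_0<\ell$ eigenspaces. Counting elements shows that one of them is the whole space. In other words, some $h^{-1}\nu$ is a scalar modulo $\ell$.

Since $\nu$ normalizes $H$, it normalizes $R$. As $H$ commutes with $R$, the elements $\nu$ and $h^{-1}\nu$ induce the same automorphism $\theta$ of $R$. For $b\in R$ we get
\[
\theta(b)-b\in R\cap\ell\End(\Lambda_0)=\ell R .
\]
Finally, the kernel of $\mathrm{GL}(R)\to\mathrm{GL}(R/\ell R)$ is torsion free by Minkowski's lemma, since $\ell\geq3$.
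\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $B$ from Lemma \ref{algebras}, and let $X$ be as above.

By Lemma \ref{period}, the manifolds deformation equivalent to $X$ are the $X_{J'}$ with $J'\in\cT$. They are K\"ahler with $h^{2,0}=0$, and hence projective by Kodaira's theorem. This proves (1).

By Proposition \ref{level}, the cocompact lattice $\Pi$ acts freely on $\bH^d$. The quotient is a compact manifold covered by a bounded domain. It is Kobayashi hyperbolic, and its canonical bundle is ample. This proves (2).

For (3), pull the family back along the universal cover $\bH\to\bD^*$. Lemma \ref{period} gives a holomorphic map $\tau\mapsto J_\tau$ from $\bH$ to $\cT$. The monodromy is induced by an element $n\in N_\cT$, and $J_{\tau+1}=n\cdot J_\tau$. The Poincar\'e distance from $\tau$ to $\tau+1$ tends to zero as $\operatorname{Im}\tau\to\infty$. By the Schwarz lemma, so does the distance from $J_\tau$ to $n\cdot J_\tau$. But $\Pi$ acts freely and cocompactly, so its non-trivial elements move all points by at least a fixed positive distance. Hence $n$ acts trivially on $\cT$.

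The period map thus descends to a map $\bD^*\to\cT\simeq\bD^d$. By the Riemann extension theorem and the maximum principle, it extends to a map $\bD\to\cT$.

The element $n$ now defines an automorphism of $X_{J_\tau}$ which preserves an ample class. Its linear part preserves $\Lambda$ and a positive definite Hermitian form, so it has finite order. A translation normalizing $\Gamma$ defines a point of $(V/\Lambda)^G$, and this group is finite because $V^G=0$. Hence $n^k\in\Gamma$ for some $k\geq1$. After the base change $t\mapsto t^k$, the family is therefore the pull-back of the tautological family by its period map. This pull-back extends smoothly over $\bD$, which proves (3).

Lastly, let $d=1$, keep $\Lambda_0$ fixed, and let $\ell$ grow. The stabilizer of $\cT$ in the automorphism group of the ring $R$ is a fixed Fuchsian lattice. It is infinite, so the order of its image in $\mathrm{GL}(R/\ell R)$ tends to infinity. By Proposition \ref{level}, so does the index of $\Pi$ in it. The area of $\bH/\Pi$, and hence its genus, is therefore unbounded.
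\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{types}, $\kM(X)$ is commensurable with a product of varieties $S_{B_i}$ with $B_i$ totally indefinite of Schur type. It is compact only if all the $B_i$ are division algebras.

Conversely, the construction of this section realizes each $S_{B_i}$ by a manifold $X_i$. The product of the $X_i$ has trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. By Lemma \ref{types} it realizes $\prod_iS_{B_i}$. The last assertion follows from Lemma \ref{algebras}.
\end{proof}

\begin{remark}
The same conclusions hold for polarized moduli. An ample class on $X$ is represented by a non-degenerate invariant alternating form on $V$. Since $h^{2,0}=0$, this form has type $(1,1)$ throughout $\cT$, and it stays positive because $\cT$ is connected. It is preserved by the norm one elements of $B$. The corresponding component of the polarized coarse moduli space is thus a finite \'etale cover of $\kM(X)$.
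\end{remark}

\begin{remark}
For flat manifolds of dimension $n\geq3$, the condition $h^{1,0}=h^{2,0}=0$ in Theorem \ref{A} cannot be strengthened to $h^{p,0}=0$ for all $0<p<n$. If $\kM(X)$ is compact of positive dimension, then $V^{1,0}$ has a constituent $\rho_{\sigma,\C}$ as in Lemma \ref{moving}. Its determinant gives a non-zero holomorphic form of degree $\dim\rho_\sigma$. The stronger vanishing would force $V^{1,0}=\rho_{\sigma,\C}$, so that $\Lambda_\Q$ would be irreducible. By Hiss and Szczepa\'nski \cite{HSz}, a torsion free crystallographic group with non-trivial linear part is never irreducible over $\Q$.
\end{remark}

\section{Simply connected examples}

\begin{proof}[Proof of Theorem \ref{B}]
Keep the notation of \S\ref{sec:main}. By \eqref{decomp}, $n=\dim X$ is even and at least $4$. The group $A=H_1(X,\Z)$ is finite, since $h^{1,0}(X)=0$. Fix a multiple $k\geq2$ of $|A|$.

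The symmetric product $\operatorname{Sym}^kX_J$ is the quotient of $V^k$ by $\Gamma^k\rtimes\mathfrak S_k$. By Armstrong's theorem \cite{Arm}, its fundamental group is the quotient of this group by the subgroup generated by the elements having a fixed point. As $\Gamma$ acts freely, that subgroup is the normal closure of $\mathfrak S_k$, and the quotient is $A$. Let $Z_J$ be the universal cover of $\operatorname{Sym}^kX_J$. Explicitly,
\[
Z_J=Y_J/\mathfrak S_k,\qquad Y_J=(V,J)^k/\Gamma',\qquad\Gamma'=\ker\big(\Gamma^k\xrightarrow{\ \mathrm{sum}\ }A\big).
\]
These are simply connected projective varieties, and they form a locally trivial family over $\cT\simeq\bH^d$.

Since $n$ is even, $\mathfrak S_k$ preserves the product volume form on $Y_J$. A non-trivial permutation with $c$ cycles has fixed locus of codimension $n(k-c)\geq4$, and has age $n(k-c)/2\geq2$. Hence $K_{Z_J}$ is trivial. Moreover $Z_J$ is terminal by the Reid--Tai criterion, which requires all these ages to exceed one \cite{Rei}.

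Each projection $\Gamma'\to\Gamma$ is onto, so the constituents of each factor of $V_\C^k$ remain irreducible and distinct under $\Gamma'$. The group $\Gamma'$ also contains $[\Gamma,\Gamma]^k$. Since $V_\C$ has no constituent of dimension one, the $j$-th copy of $[\Gamma,\Gamma]$ acts non-trivially on every constituent of the $j$-th factor, and trivially on the other factors. Constituents from different factors are therefore neither isomorphic nor dual. By \eqref{coh},
\[
h^{1,0}(Y_J)=h^{2,0}(Y_J)=0,\qquad H^1(Y_J,T_{Y_J})=H^1(X_J,T_{X_J})^{\oplus k}.
\]
Taking invariants under $\mathfrak S_k$, we obtain
\[
H^1(\cO_{Z_J})=H^2(\cO_{Z_J})=0,\qquad H^1(Z_J,T_{Z_J})=H^1(X_J,T_{X_J})=T_J\cT .
\]

The singularities of $Z_J$ are rigid, by the argument of Schlessinger \cite{Sch}. Indeed, let $U\subset Z_J$ be a small neighborhood which is the quotient of a ball by a stabilizer. By normality, $\operatorname{Ext}^1(\Omega_U,\cO_U)$ injects into $H^1(U_{\rm reg},T_U)$. This group is the invariant part of the corresponding group for the ball minus an analytic subset of codimension at least three, and the latter vanishes.

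It follows that $H^1(Z_J,T_{Z_J})$ is the tangent space of the semiuniversal flat deformation of $Z_J$. The smooth germ $(\cT,J)$ maps to the base of this deformation with bijective differential, so this map is an isomorphism. This proves (1).

For (2), an isomorphism $X_J\simeq X_{J'}$ clearly gives $Z_J\simeq Z_{J'}$. Conversely, consider the points of $Z_J$ at which the local fundamental group of the smooth locus has order $k!$. They form an intrinsically defined subvariety, namely the preimage of the small diagonal $X_J\subset\operatorname{Sym}^kX_J$. The induced homomorphism $\pi_1(X_J)\to A$ is $k$ times the abelianization map, and so is trivial. This subvariety is therefore a disjoint union of copies of $X_J$. Hence $Z_J\simeq Z_{J'}$ implies $X_J\simeq X_{J'}$.
\end{proof}

\begin{thebibliography}{HSz91}

\bibitem[Arm68]{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

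\bibitem[AK57]{AK} L. Auslander and M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. \textbf{65} (1957).

\bibitem[Ben71]{Ben} M. Benard, \emph{Quaternion constituents of group algebras}, Proc. Amer. Math. Soc. \textbf{30} (1971).

\bibitem[Cat04]{Cat} F. Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. \textbf{183} (2004).

\bibitem[CC17]{CC} F. Catanese and P. Corvaja, \emph{Teichm\"uller spaces of generalized hyperelliptic manifolds}, in Complex and symplectic geometry, Springer INdAM Ser. \textbf{21}, 2017.

\bibitem[CD20]{CD} F. Catanese and A. Demleitner, \emph{Rigid group actions on complex tori are projective (after Ekedahl)}, Commun. Contemp. Math. \textbf{22} (2020).

\bibitem[Den19]{Den} Y. Deng, \emph{Hyperbolicity of coarse moduli spaces and isotriviality for certain families}, arXiv:1908.08372.

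\bibitem[FL05]{FL} H. Fang and Z. Lu, \emph{Generalized Hodge metrics and BCOV torsion on Calabi--Yau moduli}, J. Reine Angew. Math. \textbf{588} (2005).

\bibitem[Fie71]{Fie} K. L. Fields, \emph{On the Brauer--Speiser theorem}, Bull. Amer. Math. Soc. \textbf{77} (1971).

\bibitem[HS86]{HS} H. Hiller and C.-H. Sah, \emph{Holonomy of flat manifolds with $b_1=0$}, Quart. J. Math. Oxford \textbf{37} (1986).

\bibitem[HSz91]{HSz} G. Hiss and A. Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra \textbf{74} (1991).

\bibitem[OV07]{OV} H. Ooguri and C. Vafa, \emph{On the geometry of the string landscape and the swampland}, Nuclear Phys. B \textbf{766} (2007).

\bibitem[Rei87]{Rei} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem[Roh10]{Roh} J. C. Rohde, \emph{Maximal automorphisms of Calabi--Yau manifolds versus maximally unipotent monodromy}, Manuscripta Math. \textbf{131} (2010).

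\bibitem[Sch71]{Sch} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971).

\bibitem[Vig80]{Vig} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. \textbf{800}, Springer, 1980.

\end{thebibliography}

\end{document}
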